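\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{\bfseries\large WHEN POWER LAWS SURVIVE AGING:\\
NECESSARY AND SUFFICIENT CONDITIONS FOR\\
PREFERENTIAL ATTACHMENT TREES WITH FITNESS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a preferential attachment tree with aging and fitness, an individual with age $t$, fitness $Y$ and $k$ children reproduces at rate $Yf_kg(t)$, where $g$ is integrable. Garavaglia, van der Hofstad and Woeginger found power-law degrees for a class of smooth fitness densities, and left open which conditions are necessary and sufficient.

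We determine these conditions for every exponent $\tau\neq2$. The aging function and the fitness distribution are arbitrary, and no Malthusian parameter is assumed to exist. The criterion holds for a class of weights $(f_k)$ that contains the affine ones and cannot be enlarged. For affine weights, we also characterize regular variation of the degree distribution and give its exact asymptotics. This finer property depends on the shape of $g$ through an explicit scale. When the fitness has an exponential tail that is too heavy for a Malthusian parameter to exist, the population does not explode, but grows doubly exponentially at an explicit rate.
\end{abstract}

\section{Introduction}\label{sec-intro}

Preferential attachment models explain power-law degrees by letting a new vertex choose its neighbor with a probability that increases with the degree \cite{BA}. In the tree setting they can be embedded in continuous-time branching processes (CTBPs), and their limiting degree distribution then follows from the theorem of Nerman \cite{Ner}, see Rudas, T\'oth and Valk\'o \cite{RTV}.

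Citation networks call for two more ingredients. Papers differ in their intrinsic appeal, or \emph{fitness}, and they attract fewer citations as they \emph{age} \cite{WSB}. Medo, Cimini and Gualdi \cite{MCG} argued non-rigorously that in such networks a power law arises from an exponential tail of the total fitness. Garavaglia, van der Hofstad and Woeginger \cite{GHW} studied the corresponding CTBP, with birth rates $Yf_kg(t)$ and an integrable aging function $g$. They identified the limiting degree distribution, provided that a Malthusian parameter exists \cite[Theorem 2.5]{GHW}. For affine weights $f_k=ak+b$ and fitness densities $h(y)\e^{-\theta y}$, they obtained the exponent $1+\theta/(a\int g)$, under smoothness assumptions on $g$ and $h$ and assumptions on the saddle point of a Laplace integral \cite[Proposition 5.6]{GHW}. They left open the problem of finding necessary and sufficient conditions for a power law \cite[Section 1.2]{GHW}.

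Related work treats one of the two ingredients. Baur and Bertoin \cite{BB} study degree tails for exponentially varying fertility without fitness. Iyer \cite{Iyer} studies trees with fitness and without aging, including cases with no Malthusian parameter. We know of no earlier solution to the problem posed in \cite{GHW}.

\subsection{Our main contribution}

\paragraph{The criterion for a power law.}
For affine weights and $\tau\ne2$, the degrees obey a power law with exponent $\tau$ if and only if $\tau>2$, the mean lifetime number of children exceeds one, and
\[
\lim_{y\to\infty}-\frac1y\log\pr(Y>y)=(\tau-1)\,a\int_0^\infty g(t)\,dt .
\]
Nothing else is assumed, not even the existence of a limiting degree distribution. We prove a criterion of this form for general weights, and we find exactly the weights for which it is valid.

\paragraph{Regular variation and the resolution of the aging function.}
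The criterion above involves $g$ only through its integral. Regular variation of the degree distribution does depend on the shape of $g$. Aging averages out the irregularities of the fitness distribution below a certain scale, and only those. For example, geometric fitness gives regularly varying degrees under lognormal aging, but not under exponential aging.

\paragraph{Doubly exponential growth.}
The regime $0<\theta<a\int g$ is called explosive in \cite{GHW}, because the Laplace transform of the birth process is infinite there. We show that the population is finite at all times, and we find its growth rate. For positive $g$ we also find the limiting degree distribution.

\section{Our model and main results}\label{sec-results}

\subsection{The CTBP model}

A \emph{weight sequence} is a non-decreasing positive sequence $(f_k)_{k\ge0}$ with $\sum_k1/f_k=\infty$. (When the sum is finite the process explodes \cite[Theorem 2.3]{GHW}.) For i.i.d.\ standard exponential variables $E_i$, set
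\[
S_k=\sum_{i<k}\frac{E_i}{f_i},\qquad \Phi_k=\E[S_k]=\sum_{i<k}\frac1{f_i},\qquad V_u=\max\{k\colon S_k\le u\}.
\]
An \emph{aging function} is any measurable $g\ge0$ such that $G(t)=\int_0^tg(s)\,ds$ satisfies $0<G(\infty)<\infty$. The \emph{fitness} $Y$ is any positive random variable independent of $V$. We write $F$ for its law, $\bar F(y)=\pr(Y>y)$ and $\Lambda=-\log\bar F$. The number of children of an individual of age $t\in[0,\infty]$, and its mean, are
\[
M_t=V_{YG(t)},\qquad \mu(t)=\E[M_t].
\]

We number the individuals in order of birth. Individual $i$ is born at time $\sigma_i$, with $\sigma_1=0$, and reproduces according to the $i$th term of an i.i.d.\ sequence $(M^i)_{i\ge1}$ of copies of $M$. Simultaneous births have probability zero. Let $N(t)=\#\{i\colon\sigma_i\le t\}$, and let $\cS$ be the event that all $\sigma_i$ are finite. By the Galton--Watson criterion, $\pr(\cS)>0$ if and only if $\mu(\infty)>1$. The process \emph{explodes} when $\sigma_\infty=\lim_n\sigma_n<\infty$. The degree distribution of the tree with $n$ vertices is
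\[
P_k(n)=\frac1n\#\{i\le n\colon M^i_{\sigma_n-\sigma_i}=k\}.
\]

Let $m(\lambda)=\int_0^\infty\lambda\e^{-\lambda t}\mu(t)\,dt$. The Malthusian condition is
\begin{equation}\tag{M}\label{M}
1<m(\lambda)<\infty\quad\text{for some }\lambda>0 .
\end{equation}
It holds in particular when $1<\mu(\infty)<\infty$. We use the following known result, see \cite[Theorem 6.3]{Ner} and \cite[Theorem 2.5]{GHW}.

\begin{Theorem}[Limiting distribution in the Malthusian case]\label{th-nerman}
Assume \eqref{M}, and let $\alpha$ be the unique solution of $m(\alpha)=1$. Then, a.s.\ on $\cS$ and for every $k$,
\begin{equation}\label{eq-pk}
P_k(n)\to p_k=\pr(M_T=k),
\end{equation}
where $T$ is exponential with rate $\alpha$ and independent of $(Y,V)$.
\end{Theorem}

Our notion of a power law does not presuppose \eqref{M}:

\begin{Definition}[Power law]
The tree \emph{obeys a power law with exponent} $\tau>1$ if, with positive probability, $\cS$ occurs and each $P_k(n)$ converges to a possibly random limit $p_k$, with
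\begin{equation}\label{eq-pl}
\sum_{j\ge k}p_j=k^{1-\tau+o(1)}\qquad\text{as }k\to\infty.
\end{equation}
\end{Definition}

\subsection{Results for general weights}

We consider weights such that
\begin{equation}\tag{W}\label{W}
\liminf_{k\to\infty}\frac{\Phi_{\lceil k^{1+\eps}\rceil}}{\Phi_k}>1\qquad\text{for every }\eps>0 .
\end{equation}
This holds when $k/f_k\sim c_k$ for a positive non-decreasing sequence $(c_k)$. Indeed, then $\Phi_k\le(1+o(1))c_k\log k$, while $\Phi_{\lceil k^{1+\eps}\rceil}-\Phi_k\ge(\eps-o(1))c_k\log k$. Thus all concave and all asymptotically linear weights satisfy \eqref{W}. So do $f_k\sim k(\log k)^\beta$ for $\beta<1$, but not for $\beta=1$.

\begin{Theorem}[Necessary and sufficient conditions for a power law]\label{th-main}
Assume \eqref{W}, and let $g$ and $Y$ be arbitrary. For $\tau\ne2$, the tree obeys a power law with exponent $\tau$ if and only if $\tau>2$, $\mu(\infty)>1$ and
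\begin{equation}\label{eq-tail}
\pr\big(G(\infty)Y>\Phi_k\big)=k^{1-\tau+o(1)} .
\end{equation}
In this case \eqref{M} holds, so that \eqref{eq-pk} holds a.s.\ on $\cS$.

For $\tau=2$, it is necessary that \eqref{eq-tail} holds and that $m(\lambda)<\infty$ for some $\lambda>0$. It is sufficient that \eqref{eq-tail} and \eqref{M} hold.
\end{Theorem}

For $f_k=ak+b$ we have $\Phi_k=a^{-1}\log k+O(1)$, and \eqref{eq-tail} becomes
\begin{equation}\label{eq-theta}
\Lambda(y)/y\to\theta,\qquad\text{where }\theta=(\tau-1)aG(\infty).
\end{equation}
For $f_k\sim ck^\beta$ with $0\le\beta<1$, it becomes $\bar F(y)=y^{-(\tau-1)/(1-\beta)+o(1)}$.

The value $\tau=2$ is a true exception. Take affine weights and let $Y$ be exponential with rate $aG(\infty)$, so that \eqref{eq-tail} holds with $\tau=2$. From $\E[V_u]=\frac ba(\e^{au}-1)$ we get $\mu(t)=\frac ba\,G(t)/(G(\infty)-G(t))$. For $g(t)=\e^{-t}$, condition \eqref{M} holds and there is a power law. For $g(t)=\e^{-t^2}$, we have $m\equiv\infty$ and there is none.

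The hypothesis on the weights is also optimal:

\begin{Theorem}[Sharpness of the condition on the weights]\label{th-sharp}
\leavevmode
\begin{enumerate}
\item[(a)] For every weight sequence violating \eqref{W}, there exist $g$, $Y$ and $\tau>2$ such that $\mu(\infty)>1$ and \eqref{eq-tail} hold, but the tree does not obey a power law with exponent $\tau$.
\item[(b)] For every non-increasing aging function and every $\tau>2$, there is a weight sequence for which, with $Y\equiv1$, condition \eqref{M} holds and $p_k\sim Ck^{-\tau}$ for some $C>0$.
\end{enumerate}
\end{Theorem}

By (b), power laws are compatible with integrable aging even without fitness. The proof solves for the weights in terms of the desired degree distribution. This idea was used for a model without aging in \cite{GPT}.

\subsection{Results for affine weights}

From now on in this section, $f_k=ak+b$ with $a,b>0$, and $\kappa=b/a$. For $\rho>0$, we write $H\in\cL(\rho)$ when $H$ is positive and non-increasing, and $H(x+u)/H(x)\to\e^{-\rho u}$ as $x\to\infty$ for every $u\in\R$.

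\begin{Theorem}[Regular variation and exact asymptotics]\label{th-rv}
Assume \eqref{M}, and let $g$ and $Y$ be arbitrary. Let $\rho=\tau-1>0$, $\theta=\rho aG(\infty)$ and $H(x)=\pr(aYG(T)>x)$.
\begin{enumerate}
\item[(a)] Condition \eqref{eq-pl} is equivalent to $p_k=k^{-\tau+o(1)}$.
\item[(b)] The sequence $(p_k)$ is regularly varying with index $-\tau$ if and only if $H\in\cL(\rho)$. In this case,
\begin{equation}\label{eq-asym}
p_k\sim\frac{\rho\,\Gamma(\kappa+\rho)}{\Gamma(\kappa)}\,\frac{H(\log k)}{k}.
\end{equation}
\item[(c)] If $\bar F\in\cL(\theta)$, then $H\in\cL(\rho)$.
\end{enumerate}
\end{Theorem}

By Theorem \ref{th-main}, assuming \eqref{M} is no restriction when $\tau\neq2$. The densities in \cite[Proposition 5.6]{GHW} all satisfy $\bar F\in\cL(\theta)$, so \eqref{eq-asym} applies to them for every aging function. The proof also characterizes the dynamical power laws of \cite{GHW}. For a fixed age $t$ with $G(t)>0$, the sequence $\pr(M_t=k)$ is regularly varying with index $-1-\theta/(aG(t))$ if and only if $\bar F\in\cL(\theta)$.

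The converse of (c) is false in general. To express (b) directly in terms of $Y$, we distinguish two classes of aging functions. Write $\bar G(t)=G(\infty)-G(t)$.

\begin{Definition}[Fast and slow aging]\label{def-w}
\leavevmode
\begin{enumerate}
\item The aging is \emph{fast} if $\bar G(t)=0$ for some finite $t$, or if there is $\lambda\in(0,\infty]$ such that $\bar G(t+s)/\bar G(t)\to\e^{-\lambda s}$ for all $s>0$. We then set $w\equiv1$.
\item The aging is \emph{slow} if, for large $t$, $g$ is positive and $C^2$ with $g'<0$, and the function $r=-g/g'$ tends to infinity and has bounded derivative. For large $y$ we then set $w(y)=r(t)$, where $t$ is the large solution of $g(t)=1/y$.
\end{enumerate}
We call $w$ the \emph{resolution} of $g$.
\end{Definition}

\begin{Theorem}[The resolution criterion]\label{th-res}
In the setting of Theorem \ref{th-rv}, let the aging be fast or slow. Then $(p_k)$ is regularly varying with index $-\tau$ if and only if there is a locally integrable function $\vartheta$ with $\vartheta(u)\to\theta$ such that
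\begin{equation}\label{eq-res}
-\log\pr(Y>y)=\int_0^y\vartheta(u)\,du+o(w(y))\qquad\text{as }y\to\infty.
\end{equation}
\end{Theorem}

For slow aging, $w(y)$ is of the order of the time that $g$ needs to drop from $1/y$ to $1/(2y)$. Up to constants, the standard examples are as follows:
\[
\begin{array}{c|c|c|c|c}
g(t)&\e^{-\lambda t}&\e^{-t^\beta},\ 0<\beta<1&\e^{-(\log(1+t))^2}&(1+t)^{-\lambda},\ \lambda>1\\ \hline
w(y)&1&(\log y)^{1/\beta-1}&\e^{\sqrt{\log y}}/\sqrt{\log y}&y^{1/\lambda}
\end{array}
\]
Geometric fitness satisfies \eqref{eq-res} for every slow aging function and for no fast one. If $\pr(Y=n^2)\propto\e^{-\theta n^2}$ and $g(t)=(1+t)^{-\lambda}$, then \eqref{eq-res} holds if and only if $\lambda<2$.

Theorem \ref{th-res} is a statement about the product of $Y$ and a bounded variable. For such products, closure properties like Theorem \ref{th-rv}(c) are known \cite{Tang}. For fast aging, the direct implication is essentially \cite[Theorem 3.1]{HPT}, and Hashorva and Pakes \cite{HP} proved the converse for a beta distributed factor. Our proof in the fast case uses fractional integration, as theirs does. The slow case, in which the scale $w$ appears, needs a different argument.

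\subsection{Results without a Malthusian parameter}

\begin{Theorem}[Doubly exponential growth]\label{th-dexp}
Let $f_k=ak+b$, and assume that $\Lambda(y)/y\to\theta\in[0,aG(\infty))$. Then $\pr(\cS)>0$, and the following hold a.s.\ on $\cS$.
\begin{enumerate}
\item[(a)] If $\theta>0$, then the process does not explode, and
\[
\lim_{t\to\infty}\frac{\log\log N(t)}t=\gamma:=\sup_{s>0}\frac1s\log\frac{aG(s)}{\theta}\in(0,\infty).
\]
\item[(b)] If $g>0$ almost everywhere, then $P_0(n)\to1$.
\end{enumerate}
\end{Theorem}

Doubly exponential growth is classical for Galton--Watson processes with infinite mean \cite{Dav}. A rate of a similar variational form was found by Park, Krug, Touzo and M\"orters \cite{PKTM} for a discrete-time model with selection and mutation.

\subsection{Conclusion and open problems}

\paragraph{What remains open.}
Theorem \ref{th-main} solves the problem of \cite{GHW} for every $\tau\ne2$. At $\tau=2$, it leaves undecided the case where $m$ is finite somewhere but takes no value in $(1,\infty)$. For aging functions that are neither fast nor slow, our only exact criterion for regular variation is Theorem \ref{th-rv}(b). Like \cite{GHW}, we only treat trees.

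\paragraph{Structure of the paper.}
Section \ref{sec-general} describes the possible limiting degree distributions. Section \ref{sec-power} proves Theorems \ref{th-main} and \ref{th-sharp}. Section \ref{sec-affine} proves Theorems \ref{th-rv} and \ref{th-res}, using two lemmas that are proved in the appendices. Section \ref{sec-dexp} proves Theorem \ref{th-dexp}.

\section{General properties of limiting distributions}\label{sec-general}

\subsection{The form of a limit}

Since $\sum_kkP_k(n)<1$, any limit $(p_k)$ is a probability distribution with mean at most $1$. The next result replaces Theorem \ref{th-nerman} when \eqref{M} is not known to hold. Let $\nu_n=\frac1n\sum_{i\le n}\delta_{\sigma_n-\sigma_i}$ be the empirical age distribution, viewed on the compact space $[0,\infty]$.

\begin{Proposition}[Limits are mixtures over unbounded ages]\label{prop-mix}
For any weight sequence, the following hold a.s.\ on $\cS$.
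\begin{enumerate}
\item[(a)] If the process explodes, or if $N(t)/N(t+\eps)\to0$ for every $\eps>0$, then $P_0(n)\to1$.
\item[(b)] If $P_k(n)\to p_k$ for all $k$, and $p_0<1$, then $p_k=\pr(M_A=k)$ for some random age $A\in[0,\infty]$ independent of $(Y,V)$. Moreover, there are $c,s>0$ such that $\pr(A\ge js)\ge c^j$ for all integers $j\ge1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $k\ge1$, the function $\pi_k(s)=\pr(M_s\ge k)=\pr(S_k\le YG(s))$ is continuous and non-decreasing on $[0,\infty]$, and $\pi_k(0)=0$. By the strong law of large numbers, a.s., for every $k$ and every rational or infinite $s$,
\[
\#\{i\in I\colon M^i_s\ge k\}=|I|\pi_k(s)+o(n),
\]
uniformly over intervals $I\subseteq\{1,\dots,n\}$.

Partition $[0,\infty)$ into finitely many intervals $[s,s')$, with rational or infinite endpoints, such that $\pi_k(s')-\pi_k(s)\le\eps$. The individuals whose age at time $\sigma_n$ lies in $[s,s')$ form an interval of indices, and their degrees lie between $M^i_s$ and $M^i_{s'}$. Summing over the partition and letting $\eps\downarrow0$ gives
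\begin{equation}\label{eq-ages}
\sum_{j\ge k}P_j(n)-\int\pi_k\,d\nu_n\to0 .
\end{equation}
In both cases of (a), $\nu_n\to\delta_0$ weakly. This proves (a).

In the situation of (b) there is no explosion, by (a). Choose $s>0$ with $\pi_1(s)<(1-p_0)/2$, and let $c=(1-p_0)/3$. By \eqref{eq-ages}, $N(\sigma_n-s)\ge cn$ for large $n$. For $t\in[\sigma_n,\sigma_{n+1})$ this gives $N(t-s)\ge cN(t)$. Iterating, for each $j$ we have $\nu_n([js,\infty])\ge c^j$ when $n$ is large. Take for the law of $A$ any subsequential weak limit of $(\nu_n)$, and use \eqref{eq-ages} again.
\end{proof}

\subsection{The tail of a mixture}

\begin{Lemma}[Comparison of tails]\label{lem-tail}
Assume \eqref{W}, and let $\rho\ge0$. Let $U\ge0$ be independent of $(Y,V)$, with essential supremum $\bar u\in(0,\infty)$. Set
\[
R_k=\pr(V_{YU}\ge k)=\pr(S_k\le YU),\qquad Q_k=\pr(\bar uY>\Phi_k).
\]
Then $R_k=k^{-\rho+o(1)}$ if and only if $Q_k=k^{-\rho+o(1)}$.
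\end{Lemma}

\begin{proof}
Fix $\eps>0$ and write $k'=\lceil k^{1+\eps}\rceil$. Both sequences are monotone and $\eps$ is arbitrary. It therefore suffices to find $c>0$ such that, for large $k$,
\begin{equation}\label{eq-comp}
R_k\ge cQ_{k'},\qquad R_{k'}\le Q_k+\e^{-k^c}.
\end{equation}
By \eqref{W}, there is $\eta\in(0,1)$ with $\Phi_{k'}\ge(1+2\eta)\Phi_k$ for large $k$. The three independent events
\[
\{\bar uY>\Phi_{k'}\},\qquad\Big\{U>\bar u\,\frac{1+\eta}{1+2\eta}\Big\},\qquad\{S_k\le(1+\eta)\Phi_k\}
\]
together imply $S_k\le YU$. The second has positive probability, and the third has probability at least $\eta/(1+\eta)$ by Markov's inequality. This proves the first bound in \eqref{eq-comp}.

For the second, note that $R_{k'}\le Q_k+\pr(S_{k'}\le\Phi_k)$. Iterating \eqref{W} with $\eps=1$ gives $\delta\in(0,1)$ such that $j=\lceil k^\delta\rceil$ satisfies $\Phi_j\le\eta\Phi_k$ for large $k$. Then $Z=S_{k'}-S_j$ has mean $z\ge(1+\eta)\Phi_k$, so that $\Phi_k\le(1-\eta/2)z$. Since $\log(1+x)\ge x-x^2/2$ for $x\geq 0$, and $(f_i)$ is non-decreasing,
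\[
\E[\e^{-\lambda Z}]\le\exp\Big(-\lambda z+\frac{\lambda^2z}{2f_j}\Big)\qquad\text{for }\lambda>0.
\]
Taking $\lambda=\eta f_j/2$ gives $\pr(Z\le\Phi_k)\le\exp(-\eta^2f_jz/8)$. Finally, $f_jz\ge f_j\Phi_j\ge j\geq k^\delta$.
\end{proof}

\section{Existence of power laws}\label{sec-power}

\subsection{Proof of Theorem \ref{th-main}}

Suppose that the tree obeys a power law with exponent $\tau$. Then $\pr(\cS)>0$, so $\mu(\infty)>1$. The limit has finite mean, so $\tau\ge2$. Since $p_0<1$, Proposition \ref{prop-mix}(b) applies, and $U=G(A)$ has essential supremum $G(\infty)$. Lemma \ref{lem-tail} now gives \eqref{eq-tail}. Further, $c^j\mu(js)\le\E[M_A]\le1$ for all $j$, so $m(\lambda)<\infty$ for large $\lambda$. This proves all the necessary conditions.

Conversely, if \eqref{eq-tail} and \eqref{M} hold, then $\pr(\cS)>0$. Theorem \ref{th-nerman} and Lemma \ref{lem-tail} with $U=G(T)$ give the power law. When $\tau>2$, Lemma \ref{lem-tail} with $U\equiv G(\infty)$ shows that \eqref{eq-tail} implies $\mu(\infty)=\sum_{k\ge1}R_k<\infty$. In this case \eqref{M} follows from $\mu(\infty)>1$. \qed

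\subsection{Proof of Theorem \ref{th-sharp}(a)}

Since \eqref{W} fails, there are $\eps>0$ and an infinite set $\mathcal K$ along which $u_k=\Phi_k/\Phi_{k'}$ increases to $1$, where $k'=\lceil k^{1+\eps}\rceil$. Let $n=\lceil k^{1+\eps/2}\rceil$. Suppose that the claim is false.

For $\rho>1$, let $Y=\Phi_J$, where $J$ is integer-valued with $\pr(J>k)=\min\{1,(j_0/k)^\rho\}$. We choose the integer $j_0$ so large that $\E[V_{\Phi_{j_0}}]>1$. Whenever $G(\infty)=1$, we have $\mu(\infty)=\E[V_Y]>1$, and \eqref{eq-tail} holds with $\tau=\rho+1$. By our supposition, the tree then obeys a power law with this exponent.

First let $g$ be the indicator of $[0,1]$, and apply Proposition \ref{prop-mix}(b). Since $\pr(A\ge1)>0$ and $\E[M_A]\le1$, we get $\E[V_Y]<\infty$. Moreover,
\[
n^{-\rho+o(1)}=\pr(M_A\ge n)\ge\pr(A\ge1)\,\pr(J>k)\,\pr(S_n\le\Phi_k),
\]
so that $\pr(S_n\le\Phi_k)\le k^{-\rho\eps/2+o(1)}$. As $\rho$ is arbitrary, $\pr(S_n\le\Phi_k)$ decays faster than any power of $k$.

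Now fix $\rho=2$, and let $G$ interpolate linearly between $G(0)=0$ and the values $G(k)=u_k$, $k\in\mathcal K$. Then $G(\infty)=1$ and $1<\mu(\infty)<\infty$, so Theorem \ref{th-nerman} applies. For $k\in\mathcal K$, the inequalities $T\le k$ and $J\le k'$ imply $YG(T)\le\Phi_k$. Hence, along $\mathcal K$,
\[
\pr(M_T\ge n)\le\e^{-\alpha k}+\pr(J>k')+\pr(S_n\le\Phi_k)=O(k^{-2-2\eps}).
\]
This contradicts $\pr(M_T\ge n)=n^{-2+o(1)}=k^{-2-\eps+o(1)}$. \qed

\subsection{Proof of Theorem \ref{th-sharp}(b)}

Let $\beta=\tau-2$, and define
\[
R_k=\prod_{i<k}\frac{i+\beta}{i+1+2\beta},\qquad p_k=R_k-R_{k+1}.
\]
Then $p_k\sim Ck^{-\tau}$ and $(1+\beta)R_{k+1}=(k+\beta)p_k$. Summing this identity over $k$ shows that $\sum_{k\ge1}R_k=1$.

Let $T$ be exponential with rate $1$, and note that $G(T)>0$ a.s. We choose $f_0,f_1,\dots$ successively so that $\pr(S_k\le G(T))=R_k$ for all $k$. This is possible because $\pr(S_k+E_k/f\le G(T))$ increases continuously from $0$ to $R_k$ as $f$ runs through $(0,\infty)$. If $\sum_k1/f_k$ were finite, then $\lim_kS_k$ would be arbitrarily small with positive probability, contradicting $R_k\to0$.

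Let $J_k=\inf\{t\colon M_t\ge k\}$. Then $m(\lambda)=\sum_{k\ge1}\E[\e^{-\lambda J_k}]$ and $\E[\e^{-J_k}]=R_k$, so that $m(1)=1$. For $1/(\tau-1)<\lambda<1$, Jensen's inequality gives $1<m(\lambda)\le\sum_kR_k^\lambda<\infty$. Thus \eqref{M} holds with $\alpha=1$, and the limiting degree distribution is $(p_k)$.

It remains to check that $(f_k)$ is non-decreasing. Let $\psi_k(u)=\pr(V_u=k)$ for $u\ge0$, and $\psi_k(u)=0$ for $u<0$. The density of $J_{k+1}$ on $(0,\infty)$ is $f_kg(t)\psi_k(G(t))$. Hence
\begin{equation}\label{eq-fk}
\frac{k+\beta}{1+\beta}=\frac{R_{k+1}}{p_k}=f_k\,\E[g(T)\mid M_T=k].
\end{equation}
The function $f_k\psi_k$ is the density of $S_{k+1}$. It is a convolution of exponential densities, and so it is log-concave. Therefore
\[
\frac{\psi_{k+1}(u)}{\psi_k(u)}=f_k\int_0^\infty\frac{\psi_k(u-s)}{\psi_k(u)}\,\e^{-f_{k+1}s}\,ds
\]
is non-decreasing in $u>0$. It follows that the law of $T$ given $M_T=k$ increases with $k$ in the likelihood ratio order. Since $g$ is non-increasing, the expectation in \eqref{eq-fk} is non-increasing in $k$, and $(f_k)$ is increasing. \qed

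\section{Affine weights and the Tauberian method}\label{sec-affine}

We use the following facts on regular variation \cite[Theorems 1.3.1, 1.5.6 and 1.7.1$'$]{BGT}.
\begin{enumerate}
\item \emph{Representation.} A measurable function $L$ satisfies $L(x+u)-L(x)\to\rho u$ for all $u$ if and only if $L(x)=\int_0^x\vartheta(u)\,du+o(1)$ with $\vartheta(u)\to\rho$. The convergence is then locally uniform in $u$.
\item \emph{Potter's bound.} If $H\in\cL(\rho)$ and $\rho'<\rho$, then $H(x+u)\le C\e^{-\rho'u}H(x)$ for large $x$ and all $u\ge0$.
\item \emph{Karamata's theorem.} Let $\nu$ be a finite measure on $[0,\infty)$, let $\beta>0$ and let $\ell$ be slowly varying. As $k\to\infty$, we have $\nu([0,1/k))\sim k^{-\beta}\ell(k)$ if and only if $\int\e^{-kz}\nu(dz)\sim\Gamma(\beta+1)k^{-\beta}\ell(k)$. By monotonicity, $k$ may be restricted to the integers.
\end{enumerate}

For affine weights we also have the classical representation
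\begin{equation}\label{eq-cox}
(V_u)_{u\ge0}\overset{d}{=}\big(\Pi(W(\e^{au}-1))\big)_{u\ge0},
\end{equation}
where $\Pi$ is a unit-rate Poisson process and $W$ is an independent Gamma$(\kappa,1)$ variable. Indeed, $\Pi(Wv)$ jumps from $k$ to $k+1$ at rate $(k+\kappa)/(1+v)$ in its own filtration, and the substitution $v=\e^{au}-1$ turns this rate into $ak+b$. Consequently, for a random variable $X\ge0$ independent of $V$,
\begin{equation}\label{eq-nb}
\pr(V_{X/a}=k)=\frac{\Gamma(k+\kappa)}{\Gamma(\kappa)\,k!}\,d_k,\qquad d_k=\E\big[\e^{-\kappa X}(1-\e^{-X})^k\big].
\end{equation}

\subsection{Proof of Theorem \ref{th-rv}}

We apply \eqref{eq-nb} with $X=aYG(T)$, so that $p_k\sim k^{\kappa-1}d_k/\Gamma(\kappa)$. The proofs of (a) and (b) work for any $X\geq 0$. The choice $X=aYG(t)$ gives the statement on dynamical power laws.

\medskip\noindent\emph{Proof of (a).} One direction follows by summation. For the other, we use that $(d_k)$ is non-increasing. For $\eps>0$ this gives
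\[
c\,kp_k\le\sum_{j\ge k/2}p_j,\qquad\sum_{k\le j<k^{1+\eps}}p_j\le Ck^{1+\eps\kappa}p_k .
\]
Under \eqref{eq-pl}, both sums equal $k^{1-\tau+o(1)}$. Since $\eps$ is arbitrary, $p_k=k^{-\tau+o(1)}$.

\medskip\noindent\emph{Proof of (b).} Let $Z=-\log(1-\e^{-X})$, and define $\nu(B)=\E[\e^{-\kappa X};Z\in B]$ on $[0,\infty)$. Then $d_k=\int\e^{-kz}\nu(dz)$ for $k\ge1$. With $D(x)=\E[\e^{-\kappa X};X>x]$, we have $\nu([0,1/k))=D(\log k+o(1))$. By Karamata's theorem, $(p_k)$ is regularly varying with index $-1-\rho$ if and only if $D\in\cL(\kappa+\rho)$. In this case $d_k\sim\Gamma(\kappa+\rho+1)D(\log k)$.

Integration by parts gives
\[
\e^{\kappa x}D(x)=H(x)-\kappa\int_0^\infty\e^{-\kappa u}H(x+u)\,du,\qquad
\e^{-\kappa x}H(x)=D(x)+\kappa\int_0^\infty\e^{\kappa u}D(x+u)\,du.
\]
By Potter's bound and dominated convergence, each of the conditions $H\in\cL(\rho)$ and $D\in\cL(\kappa+\rho)$ implies
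\[
D(x)\sim\frac{\rho}{\kappa+\rho}\,\e^{-\kappa x}H(x).
\]
So the two conditions are equivalent, and \eqref{eq-asym} follows.

\medskip\noindent\emph{Proof of (c).} Replace $Y$ by $aG(\infty)Y$ and $g$ by $g/G(\infty)$, keeping $T$ unchanged. We are then in the \emph{normalized setting}
\begin{equation}\label{eq-norm}
G(\infty)=1,\qquad\theta=\rho,\qquad U=G(T),\qquad X=YU,\qquad H(x)=\E[\bar F(x/U)].
\end{equation}
For $\delta\in(0,1)$ we have $\pr(U>1-\delta)\bar F(x/(1-\delta))\le H(x)\le\bar F(x)$. Therefore
\begin{equation}\label{eq-log}
H(x)=\e^{-\rho x+o(x)}\quad\Longleftrightarrow\quad\bar F(x)=\e^{-\rho x+o(x)}.
\end{equation}
Now let $\bar F\in\cL(\rho)$, so that both sides of \eqref{eq-log} hold, and fix $u>0$. The event $\{U\le1-\delta\}$ contributes at most $\bar F(x/(1-\delta))=o(H(x+u))$ to $H(x)$ and to $H(x+u)$. On its complement, uniformly in $U$,
\[
\e^{-\rho u/(1-\delta)}-o(1)\le\frac{\bar F((x+u)/U)}{\bar F(x/U)}\le\e^{-\rho u}+o(1).
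\]
Letting $x\to\infty$ and then $\delta\downarrow0$ proves that $H\in\cL(\rho)$. \qed

\subsection{Proof of Theorem \ref{th-res}}

For slow aging, the derivative of $\log w(y)$ with respect to $\log y$ is $r'(t)$, which is bounded. Moreover, the integral of $g$ between the times at which it equals $1/y$ and $1/(2y)$ is $\int_y^{2y}w(v)v^{-2}\,dv$, and this tends to zero. Hence
\begin{equation}\label{eq-w}
w(y)\to\infty,\qquad w(y')\asymp w(y)\ \text{ when }y'\asymp y,\qquad w(y)=o(y).
\end{equation}
In particular, the normalization \eqref{eq-norm} does not affect \eqref{eq-res}. We rely on two lemmas, both stated in the normalized setting.

\begin{Lemma}[Fast aging]\label{lem-fast}
If the aging is fast and $H\in\cL(\rho)$, then $\bar F\in\cL(\rho)$.
\end{Lemma}

\begin{Lemma}[Slow aging]\label{lem-slow}
If the aging is slow, then $H\in\cL(\rho)$ if and only if \eqref{eq-res} holds.
\end{Lemma}

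They are proved in Appendices \ref{app-fast} and \ref{app-slow}. For $w\equiv1$, the representation theorem says that \eqref{eq-res} is equivalent to $\bar F\in\cL(\rho)$. So Theorem \ref{th-res} follows from the two lemmas and Theorem \ref{th-rv}(b) and (c). \qed

\section{Doubly exponential growth: Proof of Theorem \ref{th-dexp}}\label{sec-dexp}

Let $h(s)=aG(s)/\theta$. We first take $\theta>0$. When $G(s)>0$, Lemma \ref{lem-tail} with $U\equiv G(s)$ gives $\pr(M_s\ge k)=k^{-1/h(s)+o(1)}$. In particular $\mu(\infty)=\infty$, so $\pr(\cS)>0$. For each such $s\in(0,\infty]$ and each $\eta>0$, a.s.\ for large $n$,
\begin{equation}\label{eq-iid}
\max_{i\le n}M^i_s\ge n^{h(s)-\eta},\qquad\sum_{i\le n}M^i_s\le n^{\max\{1,h(s)\}+\eta}.
\end{equation}
The first bound follows from the Borel--Cantelli lemma. The second follows from $(\sum_iM^i_s)^q\le\sum_i(M^i_s)^q$ and the strong law, for $q<\min\{1,1/h(s)\}$. It is trivial when $G(s)=0$. When $\theta=0$ and $G(s)>0$, the same argument gives $\pr(\cS)>0$ and $\max_{i\le n}M^i_s\ge n^2$ for large $n$.

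Below we use such statements for countably many parameter values, and we argue pathwise on $\cS$.

\subsection{The growth rate}

Let $\theta>0$. Since $\mu(s)=\kappa(\E[\e^{aYG(s)}]-1)\to0$ as $s\downarrow0$, we have $\mu(\delta)<1/2$ for all small $\delta>0$. For such $\delta$ and large $n$,
\[
n=1+\sum_{i\le n}M^i_{\sigma_n-\sigma_i}\le\frac n2+\sum_{i\le N(\sigma_n-\delta)}M^i_\infty .
\]
If $\sigma_\infty<\infty$, the last sum stays bounded, which is impossible. So there is no explosion. In the same way, for large $t$,
\begin{equation}\label{eq-basic}
N(t)\le2\sum_{i\le N(t-\delta)}M^i_{t-\sigma_i}.
\end{equation}

\medskip\noindent\emph{Lower bound.} By \eqref{eq-iid}, for large $t$,
\begin{equation}\label{eq-lower}
N(t+s)\ge\max_{i\le N(t)}M^i_s\ge N(t)^{h(s)-\eta}.
\end{equation}
Iterating this for $h(s)-\eta>1$, and optimizing over $s$ and $\eta$, gives $\liminf_t t^{-1}\log\log N(t)\ge\gamma$.

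\medskip\noindent\emph{Upper bound.} Fix $\gamma'>\gamma$. The function $h$ is bounded and uniformly continuous, with $h(0)=0$ and $h(s)\le\e^{\gamma s}$. So we can take $\delta$ so small that $h(s+\delta)<\e^{\gamma's}$ for all $s\ge0$. Choose $J\geq 1$ with $h(\infty)<\e^{\gamma'J\delta}$. Set $s_j=j\delta$ for $1\le j\le J$ and $s_{J+1}=\infty$, and pick exponents $b_j$ with
\[
\max\{1,h(s_{j+1})\}<b_j<\e^{\gamma's_j}\qquad(1\le j\le J).
\]
Group the individuals in \eqref{eq-basic} according to the interval $[s_j,s_{j+1})$ that contains their age. By \eqref{eq-iid}, there is a finite $t_1$ such that, for $t\ge t_1$,
\[
\log N(t)\le\log(2J)+\max_{j\le J}b_j\log N(t-s_j).
\]
Let $q=\max_jb_j\e^{-\gamma's_j}<1$, and choose $C\ge\max\{\log N(t_1),\log(2J)/(1-q)\}$. Induction over time intervals of length $\delta$ gives $\log N(t)\le C\e^{\gamma't}$ for all $t$. This proves (a).

\subsection{The degree distribution}

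By Proposition \ref{prop-mix}(a), we may assume that there is no explosion, and it suffices to show that $N(t+\eps)/N(t)\to\infty$ for each $\eps>0$. If $\theta=0$, then $N(t+\eps)\ge N(t)^2$ for large $t$, and we are done. So let $\theta>0$.

By \eqref{eq-lower}, there are $s_*,\eta>0$ such that $N(t)\ge N(t-s_*)^{1+\eta}$ for large $t$. Let $L$ be a sufficiently large multiple of $s_*$. Then the old individuals are negligible, because for large $t$,
\begin{equation}\label{eq-old}
\sum_{i\le N(t-L)}M^i_\infty\le N(t-L)^{h(\infty)+1}\le N(t)^{1/2}.
\end{equation}

To handle the others, fix $K\ge1$ and let $B=\sup_{s\le L}(KM_s-M_{s+\eps})^+$. We claim that $\E[B]<\infty$. Since $g>0$ a.e., $c=\min_{s\le L}(G(s+\eps)-G(s))$ is positive. Define $y_K$ by $\e^{acy_K}=3K$. If $Y\le y_K$, then $B\le KV_{y_KG(\infty)}$, which is integrable. If $Y>y_K$, then $\e^{aYG(s+\eps)}-1\ge3K(\e^{aYG(s)}-1)$ for $s\le L$. By \eqref{eq-cox}, we then have
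\[
B\le\sup_{v\ge0}\big(K\Pi(v)-\Pi(3Kv)\big)\le K\sup_{v\ge0}\big(\Pi(v)-2v\big)+\sup_{v\ge0}\big(\tfrac23v-\Pi(v)\big).
\]
Both suprema have exponential tails, which proves the claim.

An individual of age $s\le L$ satisfies $M^i_s\le(M^i_{s+\eps}+B^i)/K$, where the $B^i$ are i.i.d.\ copies of $B$. Insert this and \eqref{eq-old} into \eqref{eq-basic}, and apply the strong law to $(B^i)$. We obtain a constant $C_K$ such that, for large $t$,
\begin{equation}\label{eq-key}
N(t)\le\frac3K\,N(t+\eps)+C_KN(t-\delta).
\end{equation}

Now suppose that $N(t_n+\eps)\le RN(t_n)$ for some finite $R$ and some sequence $t_n\to\infty$. Let $x_j=\limsup_nN(t_n-j\delta)/N(t_n)$. By \eqref{eq-key}, $x_j\le3R/K+C_Kx_{j+1}$ for all $j\ge0$ and all integers $K\geq 1$. Hence $x_{j+1}=0$ implies $x_j=0$. Since $x_j=0$ when $j\delta\ge s_*$, we conclude that $x_0=0$. But $x_0=1$. This contradiction proves (b). \qed

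\appendix

\section{Fast aging: Proof of Lemma \ref{lem-fast}}\label{app-fast}

Let $K(\eps)=\pr(1-U<\eps)$. We first show that $K$ is regularly varying at $0$ with some index $\beta\in[0,\infty)$. If $\bar G$ vanishes eventually, then $K(0+)>0$ and $\beta=0$. Otherwise $K(\eps)=\e^{-\alpha t(\eps)}$, where $t(\eps)=\inf\{t\colon\bar G(t)<\eps\}$. Definition \ref{def-w} gives $t(\eps)-t(c\eps)\to\lambda^{-1}\log c$ for $c>1$, so that $\beta=\alpha/\lambda$.

Define measures on $\R$ by $\nu_x(B)=K(1/x)\,\pr(Y-x\in B)/H(x)$. For $x+u>0$,
\begin{equation}\label{eq-kernel}
\frac{H(x+u)}{H(x)}=\int_{(u,\infty)}\frac{K\big((z-u)/(x+z)\big)}{K(1/x)}\,\nu_x(dz).
\end{equation}
Fix $u$ and let $x$ be large. For $u\le v\le x$ and $z>v+1$, we have $(z-v)/(x+z)\ge1/(3x)$. Applying \eqref{eq-kernel} at $v$, and then Potter's bound, gives
\begin{equation}\label{eq-tight}
\nu_x((v+1,\infty))\le C\,\frac{H(x+v)}{H(x)}\le C_u\e^{-\rho v/2}\qquad(u\le v\le x).
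\end{equation}
In particular, the measures $\nu_x$ are vaguely relatively compact. Let $\nu$ be a subsequential limit.

The range $z>x$ contributes at most $\bar F(2x)/H(x)$ to \eqref{eq-kernel}, and this tends to $0$ by \eqref{eq-log}. On $u<z\le x$, the integrand is at most $C(1+z-u)^{\beta+1}$, by Potter's bound for $K$. It converges to $(z-u)^\beta$ locally uniformly on $(u,\infty)$. Together with \eqref{eq-tight}, this gives
\[
\int_{(u,\infty)}(z-u)^\beta\,\nu(dz)=\e^{-\rho u}
\]
for every $u$ that is not an atom of $\nu$.

Take an integer $n>\beta$, multiply by $(u-v)^{n-\beta-1}$ and integrate over $u>v$. The beta integral yields
\[
\int_{(v,\infty)}(z-v)^n\,\nu(dz)=\frac{n!}{\Gamma(\beta+1)}\,\rho^{\beta-n}\e^{-\rho v}.
\]
Differentiating $n$ times, we find $\nu((v,\infty))=\rho^\beta\e^{-\rho v}/\Gamma(\beta+1)$. So the limit $\nu$ is unique and has no atoms. Using \eqref{eq-tight} once more, for every $v\in\R$,
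\[
\frac{K(1/x)\,\bar F(x+v)}{H(x)}\to\frac{\rho^\beta\e^{-\rho v}}{\Gamma(\beta+1)}.
\]
Dividing by the same relation for $v=0$ shows that $\bar F\in\cL(\rho)$. \qed

\section{Slow aging: Proof of Lemma \ref{lem-slow}}\label{app-slow}

Each of the two conditions in the lemma implies one side of \eqref{eq-log}, and hence both. We may therefore assume both sides throughout. Let $\pr_x$ and $\E_x$ denote probability and expectation given $X>x$. Since $\bar F((1+\delta)x)=o(H(x))$ for every $\delta>0$,
\begin{equation}\label{eq-Yx}
Y/x\to1\quad\text{in }\pr_x\text{-probability}.
\end{equation}
We show that each of the two conditions is equivalent to the concentration of $Y$, under $\pr_x$, in a window of size $o(w(x))$ around an explicit point $y_x$.

\subsection{The kernel}

Choose $t_0$ with $G(t_0)\ge1/2$ such that the properties in Definition \ref{def-w} hold on $[t_0,\infty)$. For $y\in I_x=(x,x/G(t_0)]$, define $t(x,y)\ge t_0$ by $G(t(x,y))=x/y$. Then
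\[
\pr(X>x\mid Y=y)=\e^{\phi_x(y)},\qquad\text{where }\phi_x(y)=-\alpha\,t(x,y).
\]
For large $x$, define $t_x\ge t_0$, $y_x$ and $w_x$ by
\[
g(t_x)=\frac\alpha{\rho x},\qquad y_x=\frac x{G(t_x)},\qquad w_x=r(t_x).
\]
By \eqref{eq-w}, we have $w_x\asymp w(x)$, $dt_x/dx=w_x/x\to0$ and $dy_x/dx\to1$.

Let $q_x(y)=g(t_x)/g(t(x,y))$. This function is decreasing on $I_x$, and $q_x(y_x)=1$. Differentiation in $y$ gives
\begin{equation}\label{eq-der}
\phi_x'(y)=\rho\,(x/y)^2q_x(y),\qquad(\log q_x)'(y)=-\frac{\phi_x'(y)}{\alpha\,r(t(x,y))}.
\end{equation}
In particular, $\phi_x$ is increasing and concave on $I_x$.

For large $x$, the function $q_x$ takes all values in $[1/2,2]$. As long as it stays in this range, \eqref{eq-w} gives $r(t(x,y))\asymp w_x$, so that $(\log q_x)'\asymp-1/w_x$. Hence there are $z_0,c_1,c_2>0$ such that, for large $x$ and $0<z\le z_0$,
\begin{equation}\label{eq-q}
\e^{-c_2z}\le q_x(y_x+zw_x)\le\e^{-c_1z},\qquad\e^{c_1z}\le q_x(y_x-zw_x)\le\e^{c_2z}.
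\end{equation}

\subsection{Reduction to concentration}

We claim that $H\in\cL(\rho)$ if and only if
\begin{equation}\label{eq-conc}
(Y-y_x)/w_x\to0\quad\text{in }\pr_x\text{-probability}.
\end{equation}
On $\{Y\in I_x\}$, set $t=t(x,Y)$ and
\[
\chi=\frac{\alpha}{Yg(t)}=\rho\,\frac xY\,q_x(Y).
\]
Elsewhere set $\chi=0$. By \eqref{eq-Yx}, \eqref{eq-q} and the monotonicity of $q_x$, condition \eqref{eq-conc} is equivalent to $\chi\to\rho$ in $\pr_x$-probability.

Fix $u>0$. Define $\Delta$ by $\int_t^{t+\Delta}g(s)\,ds=u/Y$, with $\Delta=\infty$ if there is no solution. Then
\[
\frac{H(x+u)}{H(x)}=\E_x[\e^{-\alpha\Delta};Y\in I_x]+o(1).
\]
Since $g$ is decreasing on $[t_0,\infty)$, we have $\alpha\Delta\ge u\chi$. By \eqref{eq-Yx}, $t\to\infty$ in probability. Since $r\to\infty$, we have $g(t+s)/g(t)\to1$ locally uniformly in $s$. So, for each fixed $L$, we have $\alpha\Delta-u\chi\to0$ in probability on $\{\chi\le L\}$. On $\{\chi>L\}$, both $\e^{-\alpha\Delta}$ and $\e^{-u\chi}$ are at most $\e^{-uL}$. Thus
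\[
\frac{H(x+u)}{H(x)}=\E_x[\e^{-u\chi}]+o(1).
\]
By the continuity theorem for Laplace transforms, this converges to $\e^{-\rho u}$ for all $u>0$ if and only if $\chi\to\rho$ in probability. This proves the claim.

We also record a lower bound. Since $Y>y_x$ and $T>t_x$ imply $X>x$,
\begin{equation}\label{eq-Hlow}
H(x)\ge\e^{-\Lambda(y_x)+\phi_x(y_x)}=\e^{-\Lambda(y_x)-\alpha t_x}.
\end{equation}

\subsection{Sufficiency of \eqref{eq-res}}

Assume \eqref{eq-res}. By \eqref{eq-w}, uniformly in $y\in[x/2,2x]$,
\begin{equation}\label{eq-Lam}
\Lambda(y)-\Lambda(y_x)=\rho(y-y_x)+o(w_x+|y-y_x|).
\end{equation}
Fix $\eta\in(0,z_0)$. We bound the slope of $\phi_x$ using \eqref{eq-der} and \eqref{eq-q}. It is at most $\rho$ to the right of $y_x$, and at most $\rho\e^{-c_1\eta/2}$ to the right of $y_x+\eta w_x/2$. It is at least $\rho-o(1)$ to the left of $y_x$, and at least $\rho\e^{c_1\eta/2}-o(1)$ to the left of $y_x-\eta w_x/2$. So there is $c=c(\eta)>0$ such that, for large $x$,
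\begin{equation}\label{eq-phi}
\phi_x(y)-\phi_x(y_x)\le\rho(y-y_x)-c|y-y_x|
\end{equation}
on the set $B_x=\{y\in I_x\colon|y-y_x|\ge\eta w_x\}$.

Let $j$ be an integer such that $(j,j+1]$ meets $B_x$. Then $|j-y_x|\ge\eta w_x-1$. Combining \eqref{eq-Hlow}, \eqref{eq-Lam} and \eqref{eq-phi}, and using $w_x\to\infty$, we get
\[
\pr_x\big(Y\in B_x\cap(j,j+1]\big)\le\frac{\e^{-\Lambda(j)}}{H(x)}\sup_{y\in B_x\cap(j,j+1]}\e^{\phi_x(y)}\le\e^{-c|j-y_x|/2}
\]
for large $x$, uniformly in $j$. Summing over $j$ shows that $\pr_x(Y\in B_x)\to0$. With \eqref{eq-Yx}, this gives \eqref{eq-conc}, and so $H\in\cL(\rho)$.

\subsection{Necessity of \eqref{eq-res}}

Assume that $H\in\cL(\rho)$. For large arguments, define $\Lambda_1$ by
\[
\Lambda_1(y_x)=-\log H(x)-\alpha t_x .
\]
Since $dt_x/dx\to0$ and $dy_x/dx\to1$, we have $\Lambda_1(y+u)-\Lambda_1(y)\to\rho u$ for every $u$. By the representation theorem, $\Lambda_1(y)=\int_0^y\vartheta(u)\,du+o(1)$ with $\vartheta(u)\to\rho$. It remains to prove that $\Lambda-\Lambda_1=o(w)$.

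By \eqref{eq-Hlow}, $\Lambda\ge\Lambda_1$. For the opposite bound, fix $\eta\in(0,z_0)$. Recall that $\phi_x$ is increasing, with slope at most $\rho$ to the right of $y_x$. So \eqref{eq-conc} gives, for large $x$,
\[
\tfrac12H(x)\le\int_{\{|y-y_x|<\eta w_x\}}\e^{\phi_x(y)}\,F(dy)\le\bar F(y_x-\eta w_x)\,\e^{-\alpha t_x+\rho\eta w_x}.
\]
Taking logarithms and writing $y=y_x-\eta w_x$, we obtain
\[
\Lambda(y)\le\Lambda_1(y_x)+\rho\eta w_x+\log2\le\Lambda_1(y)+3\rho\eta w_x
\]
for large $x$. The map $x\mapsto y_x-\eta w_x$ is continuous and asymptotic to $x$, so it takes all large values. By \eqref{eq-w}, it follows that $0\le\Lambda(y)-\Lambda_1(y)\le C\eta\,w(y)$ for all large $y$, where $C$ does not depend on $\eta$. Letting $\eta\downarrow0$ proves \eqref{eq-res}. \qed

\end{document}
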